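\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bn}{\bar\nu}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Height and total mass of the genealogical forest of a population with competition and an arbitrary reproduction law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The genealogical forest of a branching population becomes infinitely high and infinitely long as the number of ancestors grows. A strong enough competition prevents this. For binary branching and for Feller's diffusion, with an interaction given by a drift $f$, Le and Pardoux \cite{LP1} proved that the height stays bounded exactly when $\int^\infty dx/|f(x)|<\infty$, and the length (or total mass) exactly when $\int^\infty x\,dx/|f(x)|<\infty$. Continuous state processes with jumps of finite mean were treated in \cite{LP2}; see also \cite{LYZ}.

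When the mean is infinite, large families may overcome the competition, and less is known. Foucart \cite{F} settled the logistic case for all branching mechanisms. Ma and Zhou \cite{MZ} characterized explosion for stable jumps and power competition. Rebotier \cite{Re} proved that the process comes down from infinity if $|f(x)|/x$ is nondecreasing, $f$ has some further regularity, and
\begin{equation}\label{reb}
\int^\infty\frac{1+x\bn(x)}{|f(x)|}\,dx<\infty ,
\end{equation}
where $\bn$ is the tail of the jump measure. Foucart and Rebotier \cite{FR} classified the boundary at infinity by Laplace duality when $-f$ is of L\'evy--Khintchine form, outside a critical range of parameters. There is also an abstract entrance criterion, due to Noba and Yamato \cite{NY}, in terms of a scale function defined from the excursion measures of the process.

In this paper we make no assumption on the moments or on the regularity of the reproduction law, and we assume of $f$ only what \cite{LP1} assumes for the height. We consider two models.

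In the discrete model, $\nu$ is a finite measure on $\{1,2,\dots\}$ and $\mu>0$. An individual dies at rate $\mu$ and begets $i$ children at once at rate $\nu(\{i\})$. In a population of size $n$, the interaction adds single births at total rate $F^+(n)$ and deaths at total rate $F^-(n)$, where
$$F^\pm(n)=\sum_{j=1}^n(f(j)-f(j-1))^\pm .$$
We write $X^m$ for the size of the population issued from $m$ ancestors, $H^m$ for its extinction time, and $L^m=\int_0^{H^m}X^m_tdt$. These are the height and the length of the forest.

In the continuous model, $\sigma\ge0$, $\nu$ is a measure on $(0,\infty)$ with $\int(1\wedge z^2)\nu(dz)<\infty$, and
\begin{equation}\label{sde}
\begin{split}
Z^x_t=x&+\int_0^tf(Z^x_s)ds+\sigma\int_0^t\!\int_0^{Z^x_s}W(ds,dy)\\
&+\int_0^t\!\int_0^{Z^x_{s-}}\!\!\int_{(0,1]}z\,\tilde N(ds,dy,dz)
+\int_0^t\!\int_0^{Z^x_{s-}}\!\!\int_{(1,\infty)}z\,N(ds,dy,dz).
\end{split}
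\end{equation}
Here $W$ is a space--time white noise, $N$ is an independent Poisson measure of intensity $ds\,dy\,\nu(dz)$, and $\tilde N$ is its compensated version. Any linear drift is included in $f$. The height is the extinction time $T^x$, and the total mass is $S^x=\int_0^{T^x}Z^x_tdt$.

In both models a population which explodes stays infinite afterwards. The height, length and total mass increase with the initial state. We call such a quantity \emph{bounded} if its supremum $\Gamma$ over all initial states satisfies $\E(e^{c\Gamma})<\infty$ for some $c>0$, and \emph{unbounded} if $\Gamma=\infty$ a.s. We shall see that there is no third possibility. The following is assumed throughout.

\medskip
\textbf{Hypothesis (H1):} $f$ is continuous on $\R_+$, $f(0)=0$, the function $\theta x-f(x)$ is nondecreasing for some $\theta\ge0$, and $f$ has no zero in $[a_0,\infty)$ for some $a_0\ge1$.

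\medskip
We set $\bn(z)=\nu((z\vee1,\infty))$ for $z\in\R$, $\lambda=\bn(0)$, and
$$r(x)=-\frac{f(x)}x,\qquad G(x)=\int_{a_0}^x\frac{y\,dy}{|f(y)|},\qquad M(x)=\int_0^x\bn(z)dz .$$
We also write $\bn*u(x)=\int_{a_0}^x\bn(x-y)u(y)dy$. If $\int_{a_0}^\infty dx/|f(x)|<\infty$, then $r>0$ on $[a_0,\infty)$. In that case we define
$$\kappa(x)=\int_{a_0}^x\bn(x-y)\frac{y\,dy}{|f(y)|},$$
and we let $w$ and $\tilde w$ be the continuous solutions on $[a_0,\infty)$ of the Volterra equations
\begin{equation}\label{volt}
r(x)w(x)=1+\bn*w(x),\qquad r(x)\tilde w(x)=\frac1x+\bn*\tilde w(x).
\end{equation}
One of our theorems uses the following nondegeneracy condition.

\medskip
\textbf{Hypothesis (H2):} As $x\to\infty$, either $1$ is not a limit point of $M(x)/r(x)$, or $w(x)\to0$.

\medskip
The results are the same in the two models, the continuous one being subject to Grey's extinction condition. For every $\nu$, the length or total mass is bounded if and only if $G(\infty)<\infty$, and the height is unbounded if $\int^\infty dx/|f(x)|=\infty$. When this last integral converges, we prove the following.
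\begin{itemize}
\item The height is bounded if $\limsup\kappa<1$, and the population can explode if $\liminf\kappa>1$. The conditions of \cite{LP2} and \cite{Re} both imply $\kappa\to0$.
\item Under (H2), the height is bounded if and only if
\begin{equation}\label{crit}
\int_{a_0}^\infty\frac{w(x)}x\,dx<\infty\qquad\text{and}\qquad\lim_{x\to\infty}\frac{\tilde w(x)}{w(x)}=0 .
\end{equation}
For $\bn=0$ this is the criterion of \cite{LP1}.
\item If the competition is at least quadratic, \eqref{crit} reduces to an explicit integral test, valid for every $\nu$. This extends the logistic test of \cite{F}.
\end{itemize}
When (H2) fails, we obtain sufficient conditions in both directions for the height, but no characterization.

Section 2 is devoted to the discrete model, and its main results are Theorems \ref{t1}--\ref{t4}. Its preliminaries use only three properties of the process. Section 3 establishes these properties for \eqref{sde} and deduces Theorems \ref{t5} and \ref{t6}. Section 4 works out several critical cases.

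\begin{remark}
Here is an informal reading of \eqref{crit}. Divide all rates by the population size and ignore the small fluctuations. What remains is a storage process, with input $\nu$ and release rate $r$. Suppose that it spends a mean time $w(x)dx$ near $x$ on its way down from infinity. Then it crosses $x$ downwards $r(x)w(x)$ times on average, and \eqref{volt} says that there is one more downcrossing than there are upcrossings. On the original time scale, the descent takes a mean time $\int w(x)dx/x$. This count is only valid if the storage process is recurrent, which is the role of the second condition in \eqref{crit}.

The kernel in \eqref{volt}, and the duality with a risk process which lies behind our test functions, come from the work of Harrison and Resnick \cite{HR1,HR2} and of Brockwell, Resnick and Tweedie \cite{BRT}. Explicit recurrence tests for storage processes were given by Shiga \cite{Sh} for linear release, and by Yamazato \cite{Ya} for general release. We claim no novelty for the recurrence of storage processes. Our concern is the control of the extinction time uniformly in the initial state, in the presence of individual deaths, diffusion and compensated jumps.
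\end{remark}

\section{The discrete case}
\subsection{Preliminaries}

The letter $C$ denotes a constant which may change from line to line. Given a constant $C_0>\theta$, to be chosen according to the model, we put for $n\ge3$
$$r_n^+=\max_{[n-1,n+1]}r+C_0,\qquad r_n^-=\min_{[n-1,n+1]}r-C_0 .$$
By (H1), the function $x(r(x)+\theta)$ is nonnegative and nondecreasing. Hence $r_n^+>0$, and
\begin{equation}\label{shift}
\begin{aligned}
r_n^+&\le(1+6/n)\,r(y)+C&&\text{for }y\in[n+1,n+2],\\
r_n^-&\ge(1-3/n)\,r(y)-C&&\text{for }y\in[n-2,n-1].
\end{aligned}
\end{equation}
The first lemma is a variant of one in \cite{LP1}.

\begin{lemma}\label{l1}
If $\int_{a_0}^\infty dx/|f(x)|<\infty$, then $r>0$ on $[a_0,\infty)$ and $r(x)\to\infty$. If $p\in\{0,1\}$ and $\sum_n n^{p-1}/r_n^+<\infty$, then $\int_{a_0}^\infty x^pdx/|f(x)|<\infty$.
\end{lemma}
\begin{proof}
The function $h(x)=x(r(x)+\theta+1)$ is positive and increasing. If $\int^\infty dx/h(x)<\infty$, then $x/(2h(x))\le\int_{x/2}^xdy/h(y)\to0$, so that $r\to\infty$ and $h\sim|f|$. Under the first assumption, the bound $f(x)\le\theta x$ forces $f<0$ on $[a_0,\infty)$. Then $h\ge|f|$ there, and the claim follows. Under the second assumption, \eqref{shift} gives $\int^\infty x^pdx/h(x)<\infty$, and we conclude from $h\sim|f|$.
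\end{proof}

Let $Y$ be a right-continuous process with values in $\mathbb Z_+\cup\{\infty\}$ or in $[0,\infty]$, with law $\P_x$ when started from $x<\infty$. Let
$$T_a=\inf\{t\ge0:Y_t\le a\},\quad\tau_b=\inf\{t\ge0:Y_t\ge b\},\quad\zeta=\lim_{b\to\infty}\tau_b,\quad S=\int_0^{T_0}Y_tdt .$$
We call $T_0$ the height and $S$ the mass. For a function $V$, we always write $v_j=V(j)-V(j-1)$. We shall use the following three properties.

\begin{itemize}
\item[(P1)] $Y$ is strong Markov and absorbed at $0$. It is finite at each finite $\tau_b$, and infinite from time $\zeta$ on. It skips no integer on its way down. Its versions started from different states are coupled monotonically, and $\P_x(T_0<\infty)>0$ for all $x$.
\item[(P2)] For all large integers $n$ such that $\P_n(T_{n-1}<\infty)=1$,
$$\E_n\int_0^{T_{n-1}}Y_t\mathbf 1_{\{Y_t\le n+1\}}dt\ge\frac1{r_n^+}.$$
\item[(P3)] Suppose $r\to\infty$. There is a nonincreasing sequence $(k(i))_{i\ge0}$ with $\sum_i|k(i)-\bn(i)|<\infty$, and for each large integer $n$ there is a stopping time $\rho\le T_{n-1}$, with $\rho<\zeta$ $\P_n$--a.s., such that $q_n:=\E_n\int_0^\rho Y_tdt$ satisfies
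\begin{equation}\label{q}
\frac1{r_n^+}\le q_n\le\frac1{r_n^-},\qquad\frac1{4nr_n^+}\le\E_n(\rho)\le\frac{q_n}{n-1},
\end{equation}
and such that, for every bounded nondecreasing $V$,
\begin{equation}\label{step}
q_n\sum_{j\ge n}\bn(j-n+1)v_j\le\E_nV(Y_\rho)-V(n-1)\le\frac1{r_n^-}\sum_{j\ge n}k(j-n)v_j .
\end{equation}
\end{itemize}

We couple the processes $X^m$ as follows. Each rank $j\ge1$ carries independent Poisson clocks. They add $i$ individuals at rate $\nu(\{i\})$, add one at rate $(f(j)-f(j-1))^+$, and remove one at rate $\mu+(f(j)-f(j-1))^-$. At time $t$, the process $X^m$ obeys the clocks of rank at most $X^m_{t-}$.

\begin{lemma}\label{l2}
If $C_0$ is large enough, $X$ satisfies (P1), (P2) and (P3).
\end{lemma}
\begin{proof}
A clock which acts on only one of two populations acts on the strictly larger one, and lowers it by at most one. So the coupling is monotone. The rest of (P1) is clear, since $\mu>0$.

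Let $\rho$ be the first jump time, and $|\nu|$ the total mass of $\nu$. Since $F^-(n)-F^+(n)=nr(n)$,
$$1/q_n=r(n)+\mu+|\nu|+2F^+(n)/n,\qquad\E_n(\rho)=q_n/n .$$
As $0\le F^+(n)\le\theta n$, this gives (P2) and \eqref{q}. Finally,
$$\E_nV(X_\rho)-V(n-1)=q_n\sum_{j\ge n}\Big(\nu([j-n,\infty))+\frac{F^+(n)}n\mathbf 1_{\{j-n\le1\}}\Big)v_j ,$$
so \eqref{step} holds with $k(i)=\nu([i,\infty))+\theta\mathbf 1_{\{i\le1\}}$.
\end{proof}

In the rest of this subsection, $Y$ is any process satisfying (P1), (P2) and (P3).

\begin{lemma}\label{l3}
\begin{itemize}
\item[\rm1)] If $\inf_x\P_x(T_0<\infty)>0$, then $\P_x(T_0<\infty)=1$ for all $x$.
\item[\rm2)] Let $\Gamma$ be $T_0$ or $S$. If $\inf_x\P_x(\Gamma\le t)>0$ for some $t>0$, then extinction is certain and $\Gamma$ is bounded. Otherwise $\Gamma$ is unbounded.
\end{itemize}
\end{lemma}
\begin{proof}
1) Call the infimum $p$. By the strong Markov property,
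$$p\,\P_x(\tau_b<\infty)\le\P_x(\tau_b<\infty,\ T_0<\infty).$$
The right side tends to $0$ as $b\to\infty$, because a path which reaches $0$ is bounded. So there is no explosion, and $\P_x(T_0<\infty\mid\mathcal F_s)\ge p$ for all $s$. L\'evy's zero--one law gives the claim.

2) Suppose $p=\inf_x\P_x(\Gamma\le t)>0$. On $\{S<\infty\}$ we have $Y_s<1$ at arbitrarily large rational times, so $T_0<\infty$ a.s. on this event, again by L\'evy's law. Hence 1) applies for both choices of $\Gamma$. Now use the strong Markov property when the elapsed time, or the accumulated mass, reaches $t,2t,\dots$ We get $\P_x(\Gamma>jt)\le(1-p)^j$ for all $x$ and $j$. By monotonicity, the supremum over $x$ obeys the same bound. If instead the infimum vanishes for every $t$, then this supremum is a.s. larger than every $t$.
\end{proof}

\begin{proposition}\label{p1}
If $\int_{a_0}^\infty dx/|f(x)|=\infty$, the height is unbounded. If $G(\infty)=\infty$, the mass is unbounded. If $G(\infty)<\infty$, both are bounded.
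\end{proposition}
\begin{proof}
Suppose that the height (resp. the mass) is bounded. Extinction is then certain. Cutting the path at the times $T_n$ and using (P2), we find $\sum_n1/((n+1)r_n^+)<\infty$ (resp. $\sum_n1/r_n^+<\infty$). Lemmas \ref{l1} and \ref{l3} give the first two claims.

Let $G(\infty)<\infty$. Then $r\to\infty$, and by \eqref{shift} there is a large integer $a$ with
$$(k(0)+1)\sum_{n>a}1/r_n^-\le1/2 .$$
Starting from an integer $x>a$, we proceed by stages $n=x,x-1,\dots,a+1$. Stage $n$ runs from state $n$ until time $\rho$. It fails if $Y_\rho\ne n-1$, in which case we stop. By \eqref{step} with $V=\mathbf 1_{(n-1,\infty)}$, it fails with probability at most $k(0)/r_n^-$. Its mean mass is at most $1/r_n^-$. So, with probability at least $1/2$, no stage fails and $T_a\le\int_0^{T_a}Y_tdt\le1$. Since $\P_a(T_0\le t,\,S\le t)>0$ for large $t$, Lemma \ref{l3} applies to both $T_0$ and $S$.
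\end{proof}

We now assume $\int_{a_0}^\infty dx/|f(x)|<\infty$ until the end of the subsection. A \emph{test function} is a bounded measurable function $u\ge0$ which vanishes on $(-\infty,a_0)$ and tends to $0$ at infinity. For such a function we put
$$U(x)=\int_{-\infty}^xu(y)dy,\qquad Du(x)=r(x)u(x)-\bn*u(x).$$
By Fubini's theorem,
\begin{equation}\label{fub}
\bn*u(x)=\int_{(1,\infty)}\big(U(x)-U(x-z)\big)\nu(dz).
\end{equation}
Given an integer $a\ge a_0$, we define $u_n^-=\int_{n-2}^{n-1}u(y)dy$, $u_n^+=\int_{n+1}^{n+2}u(y)dy$, and
$$d_j^-=r_j^-u_j^--\sum_{a<n\le j}k(j-n)u_n^-,\qquad d_j^+=r_j^+u_j^+-\sum_{a<n\le j}\bn(j-n+1)u_n^+ .$$

\begin{lemma}\label{l4}
For every test function $u$ and every $a$,
$$\liminf_{j\to\infty}d_j^-\ge\liminf_{x\to\infty}Du(x),\qquad\limsup_{j\to\infty}d_j^+\le\limsup_{x\to\infty}Du(x).$$
Moreover, for all $j>N>a$,
\begin{equation}\label{cut}
\sum_{a<n\le N}k(j-n)u_n^-\le\int_{a_0}^N\bn(j-y)u(y)dy+C .
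\end{equation}
\end{lemma}
\begin{proof}
Let $h=\bn*u$. Then $h\le\lambda U=o(x)$. By \eqref{fub} and dominated convergence, $\sup_{|s|\le2}|h(x+s)-h(x)|\to0$.

Let $\tilde k$ be equal to $k(i)$ on $[i+1,i+2)$ for each $i\ge0$, and to $0$ on $(-\infty,1)$. Then
$$k(j-n)u_n^-=\int_{n-2}^{n-1}\tilde k(j-y)u(y)dy .$$
Since $\bn$ is bounded and monotone, (P3) shows that $\tilde k-\bn\mathbf 1_{\R_+}$ is integrable on $\R$. This proves \eqref{cut}.

The convolution of an integrable function with $u$ tends to $0$ at infinity. So do the finitely many nonzero terms $k(j-n)u_n^-$ with $n\le a$. Hence the sum in $d_j^-$ equals $h(j)+o(1)$. The same holds for the sum in $d_j^+$, using the step function equal to $\bn(i+1)$ on $[i-2,i-1)$. Finally, by \eqref{shift},
$$r_j^-u_j^-\ge\Big(1-\frac3j\Big)\int_{j-2}^{j-1}(Du+h)(y)dy+o(1)=\Big(1-\frac3j\Big)\int_{j-2}^{j-1}Du(y)dy+h(j)+o(1),$$
and in the same way $r_j^+u_j^+\le(1+6/j)\int_{j+1}^{j+2}Du(y)dy+h(j)+o(1)$.
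\end{proof}

We say that $u$ satisfies \emph{condition (N)} if there is a continuous, nondecreasing and unbounded function $g$ on $[a_0,\infty)$ such that
$$\sup_{x\ge a_0}\int_{a_0}^x\bn(x-y)u(y)\big(g(x)-g(y)\big)dy<\infty .$$
It will serve to average a flux over a family of cuts, in the spirit of Nash-Williams \cite{NW}. The next proposition is our main tool.

\begin{proposition}\label{p2}
Let $u$ be a test function and $I=\int_{a_0}^\infty u(x)dx/x$.
\begin{itemize}
\item[\rm1)] If $\liminf Du>0$ and (N) holds, then extinction is certain. If in addition $I<\infty$, the height is bounded.
\item[\rm2)] If $\limsup Du<\infty$ and $I=\infty$, the height is unbounded.
\item[\rm3)] If $\limsup Du<0$ and $I<\infty$, then $\P_x(\zeta<\infty)>0$ for all large $x$, and the height is unbounded.
\end{itemize}
\end{proposition}
\begin{proof}
The integer $a$ is always taken so large that (P3) holds for $n>a$. All functions $V$ below are nondecreasing, by (P1).

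1) Raising $a$ increases each $d_j^-$. So by Lemma \ref{l4} we can choose $a$ and $\delta>0$ with $d_j^-\ge\delta$ for all $j>a$. We treat together the two cases
$$V(x)=\P_x(T_a=\infty),\ \ \epsilon=0,\qquad\text{and}\qquad V(x)=\E_x(T_a\wedge t),\ \ \epsilon=1 .$$
In both, $V$ is bounded, $V(a)=0$, and $V(n)\le\E_nV(Y_\rho)+\epsilon\,\E_n(\rho)$ for $n>a$. Hence, by (P3),
$$r_n^-v_n\le\sum_{j\ge n}k(j-n)v_j+\frac\epsilon{n-1}.$$
Multiply by $u_n^-$, sum over $a<n\le N$, and move the terms with $j\le N$ to the left. With \eqref{cut}, we obtain
\begin{equation}\label{flux}
\delta V(N)\le\sum_{a<j\le N}d_j^-v_j\le\epsilon I+\Phi(N)+C\big(V(\infty)-V(N)\big),
\end{equation}
where $\epsilon I=0$ if $\epsilon=0$, and
$$\Phi(s)=\sum_{j>s}v_j\int_{a_0}^s\bn(j-y)u(y)dy .$$
By Fubini's theorem and (N),
$$\int_{a_0}^\infty\Phi(s)\,dg(s)=\sum_{j>a}v_j\int_{a_0}^j\bn(j-y)u(y)\big(g(j)-g(y)\big)dy\le CV(\infty)<\infty .$$
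Since $g$ is unbounded and $\Phi(\lfloor s\rfloor)\le\Phi(s)$, it follows that $\liminf_N\Phi(N)=0$. Then \eqref{flux} gives $\delta V(\infty)\le\epsilon I$.

In the first case, this says that $\P_x(T_a<\infty)=1$ for all $x$. In the second, letting $t\to\infty$, it says that $\sup_x\E_x(T_a)\le I/\delta$. As $\P_a(T_0\le t)>0$ for large $t$, both claims follow from Lemma \ref{l3}.

2) Suppose that the height is bounded. Then $V(x)=\E_x(T_a)$ is a bounded function, and $V(n)=\E_nV(Y_\rho)+\E_n(\rho)$ for $n>a$. By (P3),
$$r_n^+v_n\ge\sum_{j\ge n}\bn(j-n+1)v_j+\frac1{4n}.$$
Multiply by $u_n^+$, sum over $a<n\le N$, and discard the terms with $j>N$. Since $d^+_j$ is bounded above,
$$\sum_{a<n\le N}\frac{u_n^+}{4n}\le\sum_{a<j\le N}d_j^+v_j\le CV(\infty).$$
This contradicts $I=\infty$.

3) Take $\delta>0$ with $\limsup Du<-\delta$. Choose $a$ with $\sum_{n>a}u_n^+/(n-1)\le\delta/2$, and then an integer $A>a$ with $d_j^+\le-\delta$ for $j>A$. For an integer $b>A$, let $V(x)=\E_x(e^{-\tau_b})$, which equals $1$ for $x\ge b$. For $n>a$,
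$$V(n)\ge\E_n\big(e^{-\rho}V(Y_\rho)\big)\ge\E_nV(Y_\rho)-\E_n(\rho),$$
and therefore
$$r_n^+v_n\ge\frac{v_n}{q_n}\ge\sum_{j\ge n}\bn(j-n+1)v_j-\frac1{n-1}.$$
Multiply by $u_n^+$ and sum over $a<n\le b$. As $v_j=0$ for $j>b$,
$$-\frac\delta2\le\sum_{a<j\le b}d_j^+v_j\le CV(A)-\delta\big(1-V(A)\big),$$
with $C$ independent of $b$. Letting $b\to\infty$ gives $\E_A(e^{-\zeta})\ge\delta/(2C+2\delta)>0$. The claims follow from monotonicity and Lemma \ref{l3}.
\end{proof}

\begin{remark}\label{rN}
Condition (N) holds as soon as $\kappa$ is bounded and $\int_{a_0}^\infty dG/(1+U)=\infty$. Indeed, take $dg=dG/(1+U)$. Since $\bn$ is nonincreasing, the integral in (N) is at most $\int_{a_0}^x\bn(x-s)U(s)dg(s)\le\kappa(x)$.
\end{remark}

\subsection{Height and length of the discrete forest}

We say that \emph{the population can explode} if it does so with positive probability from every large enough initial state. The height is then unbounded.

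\begin{theorem}\label{t1}
Assume (H1), and let $\nu$ be arbitrary.
\begin{itemize}
\item[\rm1)] If $\int_{a_0}^\infty dx/|f(x)|=\infty$, then $\sup_mH^m=\infty$ a.s.
\item[\rm2)] If $\int_{a_0}^\infty dx/|f(x)|<\infty$ and $\limsup_{x\to\infty}\kappa(x)<1$, then $\E\exp(c\sup_mH^m)<\infty$ for some $c>0$.
\item[\rm3)] If $\int_{a_0}^\infty dx/|f(x)|<\infty$ and $\liminf_{x\to\infty}\kappa(x)>1$, then the population can explode, and $\sup_mH^m=\infty$ a.s.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{p1} gives 1), and also 2) when $G(\infty)<\infty$. In the other cases, apply Proposition \ref{p2} to $u=1/r$ on $[a_0,\infty)$. This is a test function by Lemma \ref{l1}, with $U=G$, $Du=1-\kappa$ and $I=\int_{a_0}^\infty dx/|f(x)|$. In case 2) with $G(\infty)=\infty$, condition (N) holds by Remark \ref{rN}.
\end{proof}

The next theorem also applies when $\kappa$ tends to $1$ or oscillates around $1$.

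\begin{theorem}\label{t2}
Assume (H1), $\int_{a_0}^\infty dx/|f(x)|<\infty$ and (H2).
\begin{itemize}
\item[\rm1)] If \eqref{crit} fails, then $\sup_mH^m=\infty$ a.s. If only its second condition fails, the population can explode.
\item[\rm2)] If \eqref{crit} holds, then $\E\exp(c\sup_mH^m)<\infty$ for some $c>0$.
\end{itemize}
\end{theorem}

The proof rests on some facts about \eqref{volt}. The kernel $\bn(x-y)/r(x)$ is nonnegative and locally bounded. So, by Picard iteration, for every continuous $s$ the equation $Du=s$ has a unique continuous solution on $[a_0,\infty)$, which is nonnegative if $s$ is. The same is true with any $x_0\ge a_0$ in place of $a_0$. In particular $0<\tilde w\le w$, and we can put $R=w/\tilde w$.

\begin{lemma}\label{l5}
\begin{itemize}
\item[\rm1)] $R$ is nondecreasing, and $\int_{a_0}^x\bn(x-y)w(y)\log\frac{R(x)}{R(y)}\,dy\le1$ for all $x\ge a_0$.
\item[\rm2)] If $\limsup M/r<1$, then $w\to0$.
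\item[\rm3)] If $\liminf M/r>1$, then $\liminf\kappa>1$ and $\liminf w>0$.
\end{itemize}
\end{lemma}
\begin{proof}
1) Fix $c>0$, put $\omega=w-c\tilde w$, and let $x_0$ be the first point where $\omega\ge0$, if there is one. For $x\ge x_0$,
$$r(x)\omega(x)-\int_{x_0}^x\bn(x-y)\omega(y)dy=1-\frac cx-\int_{a_0}^{x_0}\bn(x-y)|\omega(y)|dy .$$
The right side is continuous and nondecreasing in $x$, and it is nonnegative at $x_0$. Hence $\omega\ge0$ on $[x_0,\infty)$. Thus every nonempty set $\{R\ge c\}$ is a half-line, and $R$ is nondecreasing. Since $\log z\le z-1$, the integral in the statement is at most
$$R(x)\,\bn*\tilde w(x)-\bn*w(x)=1-R(x)/x .$$

2) Take $\eta<1$ such that $M(x)\le\eta r(x)$ for large $x$. For large $x$ we have $w(x)\le1+\eta\max_{[a_0,x]}w$, so $w$ is bounded. Next, for any $B\ge a_0$ and all large $x$,
$$w(x)\le\frac{1+\lambda B\sup w}{r(x)}+\eta\sup_{y\ge B}w(y).$$
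Hence $\limsup w\le\eta\limsup w$.

3) Take $\eta>1$ and $A\ge a_0$ such that $M\ge\eta r$ on $[A,\infty)$. Then $M\to\infty$ and $M(x-A)/M(x)\to1$. Since $1/r(y)\ge\eta/M(x)$ for $A\le y\le x$, we get $\kappa(x)\ge\eta M(x-A)/M(x)\to\eta$. Moreover there is $B>A$ such that $M(x-A)\ge r(x)$ for $x\ge B$. For such $x$, \eqref{volt} gives $w(x)>\min_{[A,x]}w$. Therefore $w\ge\min_{[A,B]}w>0$ on $[A,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\liminf M/r>1$, then the integral in \eqref{crit} diverges and the height is unbounded, by Lemma \ref{l5} and Theorem \ref{t1}. Otherwise (H2), the continuity of $M/r$ and Lemma \ref{l5} show that $w\to0$. So $w$ is a test function, with $Dw=1$.

If $\int^\infty w(x)dx/x=\infty$, part 2) of Proposition \ref{p2} applies. Suppose now that this integral is finite. If $R(\infty)=\infty$, then $w$ satisfies (N) with $g=\log R$, and part 1) applies. If $c=R(\infty)<\infty$, put $u=c\tilde w-w$. Then $0\le u\le cw$ and $Du=c/x-1\to-1$, so part 3) applies.
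\end{proof}

For a competition which is at least quadratic, the criterion can be computed. The case $G(\infty)<\infty$ is covered by Proposition \ref{p1}, so we leave it aside.

\begin{theorem}\label{t3}
Assume (H1), $\limsup_{x\to\infty}f(x)/x^2<0$ and $G(\infty)=\infty$. Let $\nu$ be arbitrary, and
$$J=\int_{a_0}^\infty\frac x{|f(x)|}\exp\Big(-\int_{a_0}^x\frac{y\bn(y)}{|f(y)|}dy\Big)dx .$$
\begin{itemize}
\item[\rm1)] If $J<\infty$, then the population can explode, and $\sup_mH^m=\infty$ a.s.
\item[\rm2)] If $J=\infty$, then $\E\exp(c\sup_mH^m)<\infty$ for some $c>0$.
\end{itemize}
\end{theorem}
\begin{proof}
Here $dG\le C\,dx/x$. Hence $P(x):=\int_{a_0}^x\bn\,dG=o(\log x)$ and $J(x):=\int_{a_0}^xe^{-P}dG=O(\log x)$.

Let $u$ be $w$ or $\tilde w$, extended by $0$ to the left of $a_0$, with primitive $U$. Let $s=Du$, so that $s(x)$ is $1$ or $1/x$. By \eqref{volt},
\begin{equation}\label{ub}
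u(x)\le C(1+U(x))/x .
\end{equation}
Consequently $U(x)-U(x-z)\le C(1+U(x))z/x$ for $0<z\le x$, this being trivial when $z>x/2$. Now \eqref{fub} gives
$$\bn*u=\bn U+\varepsilon(1+U),\qquad\text{where}\quad0\le\varepsilon(x)\le\frac Cx\int_{(1,x]}z\,\nu(dz).$$
By Fubini's theorem, $\int_{a_0}^\infty\varepsilon\,dG\le C\lambda$. Solving the linear equation $dU=\big(s+\varepsilon+(\bn+\varepsilon)U\big)dG$, we find that $U(x)$ lies between two positive multiples of $e^{P(x)}\int_{a_0}^x(s+\varepsilon)e^{-P}dG$. So, for large $x$,
$$\int_{a_0}^xw(y)dy\asymp e^{P(x)}J(x),\qquad\int_{a_0}^x\tilde w(y)dy\asymp e^{P(x)} .$$
By \eqref{ub}, $w(x)\le x^{-1+o(1)}$. Thus (H2) and the first condition in \eqref{crit} hold.

If $J=\infty$, the ratio of the two integrals above is unbounded, so $R(\infty)=\infty$. If $J<\infty$, then $P(\infty)=\infty$, because $G(\infty)=\infty$. The second integral then diverges, so the ratio tends to $R(\infty)$, which is therefore finite. We conclude by Theorem \ref{t2}.
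\end{proof}

Unlike the height, the length obeys a criterion which does not involve $\nu$. Note that (H1) is imposed here on $f$, whereas \cite{LP1} imposes it on $f(x)/x$ for this question.

\begin{theorem}\label{t4}
Assume (H1), and let $\nu$ be arbitrary.
\begin{itemize}
\item[\rm1)] If $\int_{a_0}^\infty x\,dx/|f(x)|=\infty$, then $\sup_mL^m=\infty$ a.s.
\item[\rm2)] If $\int_{a_0}^\infty x\,dx/|f(x)|<\infty$, then $\E\exp(c\sup_mL^m)<\infty$ for some $c>0$.
\end{itemize}
The second case occurs if and only if the height is bounded for every choice of $\nu$.
\end{theorem}
\begin{proof}
By Proposition \ref{p1}, we only have to exhibit a measure $\nu$ with unbounded height when $G(\infty)=\infty$. Choose $\nu$ with $\bn(x)G(x)\to\infty$. Either $\int^\infty dx/|f(x)|=\infty$, or $\kappa\ge\bn G\to\infty$. In both cases Theorem \ref{t1} applies.
\end{proof}

\section{The continuous case}
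\subsection{Preliminaries}

Let $Z^\circ$ denote the solution of \eqref{sde} without its last term. We use the following results of Dawson and Li \cite[Section 2]{DL}, which apply because $f$ is a linear function minus a continuous nondecreasing one. The equation for $Z^\circ$ has a pathwise unique nonnegative strong solution, which does not explode. Two solutions driven by the same noise are ordered if their initial values and their drifts are.

The process $Z$ is obtained by inserting the jumps larger than $1$ one after the other. It coincides with $Z^\circ$ before the time $\xi$ of the first of them. These jumps occur at rate $\lambda Z$, so they can accumulate only if $Z$ is unbounded, and we set $Z=\infty$ from that time on. The construction preserves the order, since a jump of the smaller of two populations is also a jump of the larger one.

To make extinction possible, we assume Grey's condition.

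\medskip
\textbf{Hypothesis (H3):} $\int_1^\infty dq/\psi(q)<\infty$, where $\psi(q)=\frac{\sigma^2}2q^2+\int_{(0,1]}(e^{-qz}-1+qz)\nu(dz)$.

\medskip
This holds in particular if $\sigma>0$. By \cite{Gr}, it implies that the branching process with mechanism $\psi(q)-\theta q$ reaches $0$ in finite time with positive probability, from any initial state.

\begin{proposition}\label{p3}
Assume (H1) and (H3). If $C_0$ is large enough, $Z$ satisfies (P1), (P2) and (P3).
\end{proposition}
\begin{proof}
Since $f(x)\le\theta x$, the process $Z^\circ$ is dominated by the branching process just mentioned. Given $Z^\circ$, the probability that $\xi=\infty$ is $\exp(-\lambda\int_0^\infty Z_t^\circ dt)$. Hence $\P_x(T_0<\infty)>0$. The rest of (P1) follows from the construction and from the absence of negative jumps.

The generator of $Z^\circ$ has the form $y\mathcal A\varphi(y)$, where, by Taylor's formula,
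\begin{equation}\label{gen}
|\mathcal A\varphi(y)+r(y)\varphi'(y)|\le\frac12\Big(\sigma^2+\int_{(0,1]}z^2\nu(dz)\Big)\sup_{[y,y+1]}|\varphi''| .
\end{equation}
We start from a large integer $n$, and we write $s=y-n+1$ for $y\ge n-1$.

Fix a $C^2$ function $\chi$ with $\chi(s)=s$ on $[0,1]$, $0\le\chi'\le1$, and $\chi'=0$ on $[2,\infty)$. Let $\varphi_0(y)=\chi(s)$, so that $0\le\varphi_0\le2$. If $C_0$ is large, then $r_n^+\ge2\lambda$ and \eqref{gen} gives
\begin{equation}\label{low}
\mathcal A\varphi_0(y)\ge-(r_n^+-2\lambda)\mathbf 1_{\{y\le n+1\}},\qquad y\ge n-1 .
\end{equation}
The large jumps can only increase $\varphi_0(Z)$. So, if $T_{n-1}<\infty$ a.s., the process $\varphi_0(Z_t)+r_n^+\int_0^tZ_{t'}\mathbf 1_{\{Z_{t'}\le n+1\}}dt'$ stopped at $T_{n-1}$ is a local submartingale. Since $\varphi_0$ is bounded, $\varphi_0(n)=1$ and $\varphi_0(n-1)=0$, this proves (P2).

Suppose now that $r\to\infty$. Let $\rho=T_{n-1}\wedge\xi$, and define a measure on $\R_+$, of total mass $q_n$, by
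$$\gamma_n(B)=\E_n\int_0^\rho Z_t\mathbf 1_B(Z_t-n+1)dt .$$
Take $\varphi(y)=s+((s-1)^+)^4$. Then $\sup_{[y,y+1]}|\varphi''|\le12s^2\le C\varphi'(y)$. Hence $\mathcal A\varphi\le-(r-C_1)\varphi'$ on $[n-1,\infty)$, with $C_1$ independent of $n$. We take $C_0\ge C_1$, and we claim that for large $n$
$$(r(y)-C_1)\varphi'(y)\ge r_n^-\max(1,s^2/4),\qquad y\ge n-1 .$$
For $s\le2$ this is clear. For $s\ge2$, we have $\varphi'(y)\ge4(s-1)^3$, while (H1) gives
$$r(y)-C_1\ge\frac{r(y)+\theta}2\ge\frac{(n+1)(r(n+1)+\theta)}{2y}\ge\frac{r_n^-}{2(s-1)}.$$
This proves the claim. It\^o's formula for $\varphi(Z^\circ_{t\wedge\rho})\ge0$ and Fatou's lemma now yield
\begin{equation}\label{mom}
\int\max(1,s^2/4)\,\gamma_n(ds)\le\frac{\varphi(n)}{r_n^-}=\frac1{r_n^-}.
\end{equation}
In particular $q_n\le1/r_n^-$. Since $Z\ge n-1$ before $\rho$, we also have $\E_n(\rho)\le q_n/(n-1)$, and $\rho<\zeta$ a.s.

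By the compensation formula, $\P_n(\xi<T_{n-1})=\lambda q_n$. Applying It\^o's formula to $\varphi_0(Z^\circ_{t\wedge\rho})$ and using \eqref{low}, we get
$$2\lambda q_n\ge\E_n\varphi_0(Z^\circ_\rho)\ge1-(r_n^+-2\lambda)\gamma_n([0,2]).$$
Since $\gamma_n([0,2])\le q_n$, it follows that $q_n\ge1/r_n^+$. Since $q_n\to0$, it also follows that $(n+1)\E_n(\rho)\ge\gamma_n([0,2])\ge1/(2r_n^+)$ for large $n$. This proves \eqref{q}.

Let $V$ be bounded and nondecreasing. By the compensation formula again,
$$\E_nV(Z_\rho)-V(n-1)=\int\gamma_n(ds)\int_{(1,\infty)}\big(V(n-1+s+z)-V(n-1)\big)\nu(dz).$$
The integrand lies between $\sum_{j\ge n}v_j\mathbf 1_{\{z>j-n+1\}}$ and $\sum_{j\ge n}v_j\mathbf 1_{\{z>j-n-s\}}$. The first of these gives the lower bound in \eqref{step}.

For the upper bound, let $\eta$ be a random variable with $\P(\eta>s)=\min(1,4/s^2)$ for $s>0$, and put $k(i)=\E\,\bn(i-\eta)$. By \eqref{mom}, $\gamma_n([s,\infty))\le\P(\eta\ge s)/r_n^-$ for all $s$. As $\bn(i-s)$ is nonnegative and nondecreasing in $s$, we obtain $\int\bn(i-s)\gamma_n(ds)\le k(i)/r_n^-$, which gives the upper bound. Finally $k$ is nonincreasing, and
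$$\sum_{i\ge0}|k(i)-\bn(i)|\le\lambda(\E\eta+1)<\infty .\qedhere$$
\end{proof}

\subsection{Height of the continuous forest}

\begin{theorem}\label{t5}
Assume (H1) and (H3). Either $\sup_xT^x=\infty$ a.s., or $\E\exp(c\sup_xT^x)<\infty$ for some $c>0$. If $\int_{a_0}^\infty dx/|f(x)|=\infty$, the height is unbounded. If this integral is finite, the following hold.
\begin{itemize}
\item[\rm1)] The height is bounded if $\limsup\kappa<1$, and the population can explode if $\liminf\kappa>1$.
\item[\rm2)] Under (H2), the height is bounded if and only if \eqref{crit} holds. If only the second condition in \eqref{crit} fails, the population can explode.
\item[\rm3)] Suppose $\limsup f(x)/x^2<0$. If $G(\infty)<\infty$ or $J=\infty$, the height is bounded. Otherwise the population can explode.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{p3}, Lemma \ref{l3} and Propositions \ref{p1} and \ref{p2} apply to $Z$. The proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3} use nothing else about the process.
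\end{proof}

\begin{remark}
Hypothesis (H3) served only to show that $\P_x(T_0<\infty)>0$. Without it, stop $Z$ at a large integer $a$ and replace $T_0$ by $T_a$. The same proofs give $\sup_x\E_x(T_a)<\infty$ whenever Theorem \ref{t5} asserts that the height is bounded. This is the form of coming down from infinity obtained in \cite{Re}.
\end{remark}

\begin{remark}
Let $\int_{a_0}^\infty dx/|f(x)|<\infty$, and set $G=0$ to the left of $a_0$. By \eqref{fub},
$$\kappa(x)=\int_{(1,\infty)}\big(G(x)-G(x-z)\big)\nu(dz),$$
and the integrand tends to $0$ for each $z$. It is at most $Cz$, so $\kappa\to0$ when the large jumps have finite mean, as in \cite{LP2}. If $r$ is nondecreasing on $[a_0,\infty)$, it is at most $G(a_0+z)$, which is $\nu$--integrable on $(1,\infty)$ under \eqref{reb}. So $\kappa\to0$ under the assumptions of \cite{Re} as well.
\end{remark}

\subsection{Total mass of the continuous forest}

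\begin{theorem}\label{t6}
Assume (H1) and (H3).
\begin{itemize}
\item[\rm1)] If $\int_{a_0}^\infty x\,dx/|f(x)|=\infty$, then $\sup_xS^x=\infty$ a.s.
\item[\rm2)] If $\int_{a_0}^\infty x\,dx/|f(x)|<\infty$, then $\E\exp(c\sup_xS^x)<\infty$ for some $c>0$.
\end{itemize}
The second case occurs if and only if the height is bounded for every choice of $\nu$ on $(1,\infty)$.
\end{theorem}
\begin{proof}
Combine Propositions \ref{p3} and \ref{p1}. If $G(\infty)=\infty$, any $\nu$ with $\bn G\to\infty$ gives an unbounded height, by Theorem \ref{t5}.
\end{proof}

\section{Some examples}

The examples hold in both models. We prescribe $f(x)$ for large $x$ only, we take $a_0$ large, and we write $t=\log x$. Adding an integrable function to $\bn$ changes $Du$ by $o(1)$ for every test function $u$, and does not affect the finiteness of $J$. So formulas for $\bn$ are understood up to an integrable function. In all three examples $\int^\infty dx/|f(x)|<\infty$, condition \eqref{reb} fails, and the length or total mass is unbounded.

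\begin{example}
Let $\bn$ be regularly varying of index $-\alpha$, with $0<\alpha<1$, and let $f(x)\sim-bx^2\bn(x)$ with $b>0$. By Potter's bounds, $\kappa(x)\to b_*/b$, where
$$b_*=\int_0^1(1-s)^{-\alpha}s^{\alpha-1}ds=\frac\pi{\sin\pi\alpha}.$$
So the height is bounded for $b>b_*$, and the population can explode for $b<b_*$. For the continuous model, compare \cite{MZ,FR}.

We can also resolve the critical window. Let
$$\bn(z)=z^{-\alpha},\qquad f(x)=-b_*x^{2-\alpha}\Big(1-\frac d{\log x}\Big),$$
and put
$$d_*=\frac1{b_*}\int_0^1(1-s)^{-\alpha}s^{\alpha-1}\log\frac1s\,ds=\Gamma'(1)-\frac{\Gamma'(\alpha)}{\Gamma(\alpha)},$$
where $\Gamma$ now denotes Euler's function. Take $u(x)=x^{\alpha-1}\ell(t)$ with $\ell(t)=t\log t$, and substitute $y=sx$ in $\bn*u$. The range $s<x^{-1/2}$ contributes $o(1)$. In the remaining range, $\ell(t+\log s)=\ell(t)+\ell'(t)\log s+O(t^{-1}\log^2s)$. Hence $\bn*u(x)=b_*(\ell(t)-d_*\ell'(t))+o(1)$, and
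$$Du(x)=b_*\big((d_*-d)\log t+d_*\big)+o(1).$$
Moreover $I<\infty$, $\kappa$ is bounded, and $dG/(1+U)\asymp dt/(t\log t)$, so (N) holds by Remark \ref{rN}. By Proposition \ref{p2}, the height is bounded if $d\le d_*$, and the population can explode if $d>d_*$. For $\alpha=1/2$, the threshold is $d_*=2\log2$.
\end{example}

\begin{example}
Let $f(x)=-x^2(\log x)^\gamma$ and $\bn(z)=b(\log z)^{\gamma-1}$ for large $z$, with $0\le\gamma<1$ and $b>0$. Then $J$ is finite if and only if $\int^\infty t^{-b-\gamma}dt$ is. So the height is bounded if $b\le1-\gamma$, and the population can explode if $b>1-\gamma$. The case $\gamma=0$ is the logistic one of \cite{F}.
\end{example}

\begin{example}
Here the large births cancel the leading term of the competition, so that $M/r\to1$. Let
$$\bn(z)=\frac{\gamma(\log z)^{\gamma-1}}z\mathbf 1_{\{z>1\}},\qquad f(x)=-x\big((\log x)^\gamma+b(\log x)^\beta\big),$$
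with $\gamma>1$, $b>0$, $0<\beta<\gamma$ and $\beta\ge\gamma-2$. Take $u(x)=t^{-\beta}$. Then
$$Du(x)=b-\int_{a_0}^x\bn(x-y)\big(u(y)-u(x)\big)dy+o(1).$$
Substitute $y=sx$. The range $s<x^{-1/2}$ again contributes $o(1)$. In the remaining range, $t^{\beta+1}(u(sx)-u(x))$ is at most $C\log(1/s)$ and tends to $\beta\log(1/s)$. Since $\int_0^1(1-s)^{-1}\log(1/s)ds=\pi^2/6$, dominated convergence gives
$$Du(x)=b-\frac{\pi^2}6\gamma\beta\,t^{\gamma-\beta-2}+o(1).$$
With $g(x)=\log\log x$, the quantity $t^{\beta+1}u(sx)(g(x)-g(sx))$ is also at most $C\log(1/s)$ for $s\ge x^{-1/2}$, and (N) follows in the same way. Proposition \ref{p2} now gives two conclusions.

If $\beta>\gamma-2$, extinction is certain, and the height is bounded if and only if $\beta>1$. Taking for instance $\gamma=2$ and $\beta=1$, we see that the condition $\int^\infty dx/|f(x)|<\infty$ does not imply a bounded height, even for a population which dies out almost surely.

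If $\beta=\gamma-2>1$, the height is bounded for $b>\gamma(\gamma-2)\pi^2/6$, and the population can explode for $b<\gamma(\gamma-2)\pi^2/6$.
\end{example}

\end{document}
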